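\documentclass[pre,twocolumn,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\tr{{\rm tr}\,}
\def\Op{{\rm Op}}
\def\T{{\cal T}}
\def\<{\langle}
\def\>{\rangle}
\begin{document}
\title{A Quantum Sum Rule for Hamiltonian Ratchets at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the quantum sum rule for directed transport in Hamiltonian ratchets with a compact unit cell. For any phase-space region bounded by smooth KAM tori, the mean velocity of the wave packets covering it equals the classical value up to an error $O(h^{1/7})$, uniformly for all times including $t=\infty$. Neither ergodicity nor the semiclassical eigenfunction hypothesis is assumed. The proof rests on an exact sum rule for the interband matrix elements of the velocity. It shows that velocities freeze by the Heisenberg time, however narrow the avoided crossings are. We also bound the full quantum velocity distribution of each region by the classical one. If the tori separate the components with different classical velocities, the distribution of band slopes converges to the classical velocity distribution. The eigenfunction hypothesis then follows for an ergodic sea whose velocity is not shared by other components.
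\end{abstract}
\maketitle

\section{Introduction}

In a driven periodic system with a mixed phase space, the chaotic sea can drift although no mean force acts. Its velocity is fixed by a sum rule: it has to make up for the transport of the regular islands which it surrounds \cite{S+01,SDK05}. This relation underlies much of the work on Hamiltonian ratchets, which is reviewed in \cite{DFH14}.

Schanz, Dittrich and Ketzmerick \cite{SDK05} argued that the same drift persists for infinite time in the quantized system. They assumed the semiclassical eigenfunction hypothesis \cite{Per73,Ber77}, according to which almost all eigenstates are either regular or chaotic, and they joined the bands across narrow avoided crossings. Within the diagonal approximation they also related the distribution of band slopes to the classical velocity distribution; see \cite{D+98,Fau02} for related theories.

These assumptions contain the main difficulty. Band slopes describe the limit $t\to\infty$ at fixed Planck's constant $h$, and in this limit tunneling has unlimited time to connect islands and sea. Without spatial periodicity the eigenstates do ignore the division of phase space \cite{H+02}. The physical criterion for this to happen compares the tunneling time with the Heisenberg time \cite{BKM05}.

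The rigorous results known to us do not reach a chaotic sea around KAM islands. For Schr\"odinger operators with a smooth periodic potential, Asch and Knauf conjectured that the distribution of group velocities tends to the classical one. They proved this for ergodic and for separable motion, and confined the quantum velocities to the convex hull of the classical ones in general \cite{AK98}. In \cite{AK99} they identified the velocities of eigenstates on KAM tori at high energy, using the quasimomentum to lift near-degeneracies of quasimodes. There the chaotic part of phase space is the error term. They proposed, without proof, to treat the region between two tori by means of quasimodes due to Shnirelman \cite{Shn93}. The eigenfunction hypothesis itself has been proved for maps which are periodic on their regular component \cite{MO05} and for almost all members of a family of mushroom billiards \cite{Gom18}. For KAM systems, scarring on tori is known for almost every value of a perturbation parameter \cite{GH22}.

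Here we prove the quantum sum rule without constructing or classifying any eigenstates. After fixing the classical setting in Sec.~\ref{sec:cl}, we show in Sec.~\ref{sec:inter} that in any system with $N$ bands the time-averaged velocity reaches its limit, in the mean square, after a time of order $N$. A region bounded by KAM tori remains closed for much longer (Sec.~\ref{sec:cons}). Together these facts give the sum rule, uniformly in time and with an error bound (Sec.~\ref{sec:sum}), and control of the whole velocity distribution in each region (Sec.~\ref{sec:dist}). For driven systems this achieves what was proposed in \cite{AK99}. Section~\ref{sec:eig} draws the consequences for wave packets and eigenstates, and Sec.~\ref{sec:ex} gives examples. The remaining open questions are listed in Sec.~\ref{sec:disc}.

\section{Classical ratchets}\label{sec:cl}

\subsection{The models}

As in the quantum part of \cite{SDK05}, the position $x$ is extended and the momentum $p\equiv p+1$ is cyclic. The unit cell is a torus of area one with points $z=(x,p)$. We treat two classes of Hamiltonians, both independent of $h$.

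(i) \emph{Smooth driving.} $H(x,p,t)$ is $C^\infty$ and has period one in each argument.

(ii) \emph{Kicks.} $H=T(p)+V(x)\sum_n\delta(t-n)$. Here $T$ and $V$ are continuous and of period one. They are $C^\infty$ on the closed intervals between finitely many points $p_j$ and $x_j$, respectively. We call $p=p_j$ and $x=x_j$ the singular lines.

The map over one period, $\Phi$, preserves area. For kicks it is $\Phi=\Phi_T\circ\Phi_V$, with
\begin{align}
\Phi_V(x,p)&=(x,\,p-V'(x)),\nonumber\\
\Phi_T(x,p)&=(x+T'(p),\,p).
\end{align}

\subsection{Transport of invariant sets}

Let $v(z)$ be the displacement in $x$ during one period. The time average $v_t=t^{-1}\sum_{j=0}^{t-1}v\circ\Phi^j$ converges almost everywhere to an asymptotic velocity $v_\infty(z)$, by Birkhoff's theorem. An invariant set $M$ of area $A_M>0$ has transport and mean velocity
\begin{equation}
\T_M=\int_M v\,\d z=\int_M v_\infty\,\d z,\qquad v_M=\T_M/A_M.
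\end{equation}
Throughout an island chain, $v_\infty$ equals the winding number $w$. If $D$ is obtained from an invariant layer $L$ by removing island chains with areas $A_i$ and winding numbers $w_i$, additivity gives the classical sum rule \cite{S+01,SDK05}
\begin{equation}\label{clsum}
v_D=\frac{\T_L-\sum_iA_iw_i}{A_L-\sum_iA_i}.
\end{equation}
If $L$ is the whole cell, then $\T_L=0$ because $H$ is periodic in $p$.

\subsection{Sealed regions}

Let $D$ be an invariant domain whose boundary consists of finitely many disjoint smooth closed curves. We require that $\Phi$ permutes these curves, that they avoid the singular lines, and that $D$ lies on one side of each. We call $D$ a \emph{sealed domain} if near $\partial D$ there is a smooth function $J$, positive in $D$, with $J=0$ and $\d J\ne0$ on $\partial D$, such that
\begin{equation}\label{seal}
J\circ\Phi-J=O(J^{12}).
\end{equation}
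The complement of a sealed domain is sealed, and so is the whole cell.

By a \emph{KAM torus} we mean a smooth closed curve on which the first return of $\Phi$ is smoothly conjugate to a rotation with Diophantine rotation number. In Appendix~\ref{app:kam} we show that \emph{$D$ is sealed whenever its boundary curves are KAM tori}. Nothing is required of the dynamics inside $D$. It may contain cantori, several chaotic components and infinitely many islands.

A chaotic sea will usually not have a smooth boundary. We therefore call $M$ a \emph{sealed set} if there are sealed domains whose symmetric difference with $M$ has arbitrarily small area. An example is the complement of countably many disjoint island chains, each of which is exhausted in area by discs bounded by KAM tori.

\section{Quantum ratchets}

\subsection{Floquet bands and velocity operators}\label{sec:floq}

We take $h=2\pi\hbar=1/N$ with integer $N$. Wave functions live on the lattice $x\in h\mathbb Z$. The Floquet operator of a kicked system is
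\begin{equation}
U=\e^{-\i T(\hat p)/\hbar}K,\qquad K=\e^{-\i V(\hat x)/\hbar}.
\end{equation}
For smooth driving, $U$ is generated by the Weyl quantization $\Op(H)$, defined in Appendix~\ref{app:sc}. The velocity over one period is $\hat v=U^\dagger\hat xU-\hat x$, and that over $t$ periods is
\begin{equation}\label{vt}
\hat v_t=\frac{U^{-t}\hat xU^t-\hat x}{t}=\frac1t\sum_{j=0}^{t-1}U^{-j}\hat vU^j.
\end{equation}

Let $A$ be an operator with the spatial period of the ratchet. At Bloch number $k=s/2\pi$ it is represented by the $N\times N$ matrix $A(s)=\e^{-\i s\hat x}A\e^{\i s\hat x}$, acting on periodic functions. The matrices $A(s)$ and $A(s+2\pi)$ are unitarily equivalent, and $A(s+2\pi N)=A(s)$. We write $\<\cdots\>_s$ for the mean over a period and put
\begin{equation}
\tau(A)=\frac1N\<\tr A(s)\>_s,\qquad \|A\|_2^2=\tau(A^\dagger A).
\end{equation}
Equivalently, $\tau(A)$ is the mean diagonal element of $A$ over the sites of one cell. The operator norm is $\|A\|\ge\|A\|_2$. The letter $C$ denotes constants independent of $h$ and $t$. For instance, $\|\hat v_t\|\le C$.

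Let $\phi_\alpha$ be orthonormal eigenvectors of $U(s)$ with eigenvalues $\lambda_\alpha=\e^{-\i\theta_\alpha}$, and let $v_{\alpha\beta}=\<\phi_\alpha|\hat v|\phi_\beta\>$. With a prime for $\d/\d s$, the definition of $\hat v$ reads
\begin{equation}\label{dU}
U'=-\i U\hat v.
\end{equation}
The time average (\ref{vt}) multiplies $v_{\alpha\beta}$ by
\begin{equation}\label{Gt}
G_t=\frac1t\sum_{j=0}^{t-1}\Big(\frac{\lambda_\beta}{\lambda_\alpha}\Big)^j,\quad
|G_t|\le\min\Big(1,\frac2{t|\lambda_\alpha-\lambda_\beta|}\Big).
\end{equation}
Hence $\hat v_t$ converges strongly to an operator $\hat v_\infty$, which retains only the elements with $\lambda_\alpha=\lambda_\beta$. For almost every $s$ this operator is diagonal, and its entries are the band slopes $v_\alpha=\theta_\alpha'$ (Appendix~\ref{app:deg}).

The initial states will be Gaussian wave packets $|z\>$ centered at points of the cell. They define the positive quantization $Q(f)=h^{-1}\int f(z)|z\>\<z|\,\d z$, where the integral extends over all cells. It satisfies
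\begin{equation}\label{QA}
\tau(Q(f)A)=\int_{\rm cell}f(z)\<z|A|z\>\,\d z.
\end{equation}
Thus $P_M=Q(\chi_M)$, with $\chi_M$ the characteristic function, describes an ensemble of wave packets covering $M$ uniformly.

For families of operators with bounded norm we write $A\simeq B$ if $\|A-B\|_2\to0$ as $h\to0$. This relation is compatible with sums, products and $\tau$. By polynomial approximation it is also compatible with continuous functions of Hermitian operators. For bounded measurable $f$ and $g$ we have the leading-order rules (Appendix~\ref{app:sc})
\begin{gather}
Q(f)Q(g)\simeq Q(fg),\qquad \tau(Q(f))\to\int f\,\d z,\nonumber\\
U^\dagger Q(f)U\simeq Q(f\circ\Phi),\qquad \hat v\simeq Q(v).\label{rules}
\end{gather}
They give $\hat v_\ell\simeq Q(v_\ell)$ for each fixed $\ell$. As we shall see in Sec.~\ref{sec:ex}, they do not determine $\hat v_\infty$.

\subsection{A sum rule for interband matrix elements}\label{sec:inter}

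The approach of $\hat v_t$ to its limit is slow if the velocity couples bands which nearly touch. We measure this coupling by
\begin{equation}\label{S}
S=\frac1N\Big\<\sum_{\lambda_\alpha\ne\lambda_\beta}\frac{|v_{\alpha\beta}|^2}{|\lambda_\alpha-\lambda_\beta|}\Big\>_s.
\end{equation}
Gaps caused by tunneling make some denominators extremely small. Nevertheless, periodicity in $s$ alone yields a bound on $S$.

Suppose first that $U(s)$ is smooth and has simple spectrum for all $s$. We order the phases, $\theta_\alpha<\theta_{\alpha+1}$, and continue them by $\theta_{\alpha+N}=\theta_\alpha+2\pi$. Differentiating the eigenvalue equation and using Eq.~(\ref{dU}), we find $\theta_\alpha'=v_{\alpha\alpha}$ and
\[
\<\phi_\beta|\phi_\alpha'\>=\frac{-\i\lambda_\beta v_{\beta\alpha}}{\lambda_\alpha-\lambda_\beta}\qquad(\beta\ne\alpha).
\]
A second differentiation gives the familiar equation of level dynamics \cite{Haa10},
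\begin{equation}\label{py}
\theta_\alpha''=(\hat v')_{\alpha\alpha}+\sum_{\beta\ne\alpha}|v_{\alpha\beta}|^2\cot\frac{\theta_\alpha-\theta_\beta}2.
\end{equation}

Consider the deviation of the spectrum from an equidistant one,
\begin{equation}
u_\alpha=\alpha-\frac{N\theta_\alpha}{2\pi}-\frac1N\sum_{\beta=1}^N\Big(\beta-\frac{N\theta_\beta}{2\pi}\Big).
\end{equation}
It has period $N$ in $\alpha$ and mean zero. Therefore
\[
u_\alpha=\frac1N\sum_{j=0}^{N-1}(u_\alpha-u_{\alpha-j})=\frac{N-1}2-\sum_{j=1}^{N-1}\frac{\theta_\alpha-\theta_{\alpha-j}}{2\pi}.
\]
Each term of the last sum lies between 0 and 1, so $|u_\alpha|\le N/2$. Moreover $u_\alpha'=-(N/2\pi)(v_\alpha-m)$, where $m=\tr\hat v/N$.

After a period in $s$ the bands are at most relabeled cyclically. The virial $\sum_\alpha u_\alpha\theta_\alpha'$ is therefore periodic, and its derivative has mean zero. We label each unordered pair of bands such that $\omega=\theta_\alpha-\theta_\beta\in(0,\pi]$. Then $d=\alpha-\beta\ge1$ counts the level spacings on the shorter arc between the two eigenvalues, and $u_\alpha-u_\beta=d-N\omega/2\pi$. Inserting Eq.~(\ref{py}) we obtain the exact identity
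\begin{multline}\label{virial}
\Big\<\sum_{\rm pairs}\Big(d-\frac{N\omega}{2\pi}\Big)|v_{\alpha\beta}|^2\cot\frac\omega2\Big\>_s\\
=\Big\<\frac N{2\pi}\sum_\alpha(v_\alpha-m)^2-\sum_\alpha u_\alpha(\hat v')_{\alpha\alpha}\Big\>_s.
\end{multline}
It is a relative of the $f$-sum rule of band theory \cite{Koh64}, adapted to a spectrum on a circle, where no lowest band exists.

The important point is that all singular terms on the left have the same sign. We move the term containing $N\omega/2\pi$ to the right and use $d\ge1$ and $0\le\omega\cot(\omega/2)\le2$. This gives
\begin{equation}
\Big\<\sum_{\rm pairs}|v_{\alpha\beta}|^2\cot\frac\omega2\Big\>_s\le\frac N{2\pi}\<\tr\hat v^2\>_s+\frac N2\sigma,
\end{equation}
where $\sigma=\<\tr|\hat v'|\>_s$. Finally, $|\lambda_\alpha-\lambda_\beta|=2\sin(\omega/2)$ and $1/\sin(\omega/2)\le1+\cot(\omega/2)$. Each pair occurs twice in Eq.~(\ref{S}), so
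\begin{equation}\label{Sbound}
S\le\Big(\frac N{2\pi}+\frac12\Big)\|\hat v\|_2^2+\frac\sigma2.
\end{equation}

In Appendix~\ref{app:deg} we extend this bound to spectra with arbitrary degeneracies and to kinetic energies with corners. For kicked systems $2\pi\sigma$ is the total variation of $T'$, and for smooth driving $\sigma\le CN$. In all our models, therefore, $S\le CN$.

Equation~(\ref{Gt}) implies $|G_t|^2\le2/(t|\lambda_\alpha-\lambda_\beta|)$. We arrive at our first result. \emph{For all $N$ and $t$,}
\begin{equation}\label{freeze}
\|\hat v_t-\hat v_\infty\|_2^2\le\frac{2S}t\le C\,\frac Nt.
\end{equation}
Velocities are thus frozen beyond the Heisenberg time $N$, as was expected on semiclassical grounds \cite{D+98,SDK05}. No property of the classical dynamics and no lower bound on the gaps has been used. By contrast, the convergence rates obtained for periodic Schr\"odinger operators by excluding small gaps have constants which grow exponentially with a spatial period \cite{You23,GS26}.

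\subsection{An almost conserved observable}\label{sec:cons}

We next show that a sealed domain $D$ stays closed beyond the Heisenberg time. Choose a smooth function $\kappa$ with values in $[0,1]$, equal to 0 below $-1$ and to 1 above $+1$. Put $f=\kappa(J/\varepsilon)$ near $\partial D$ and $f=\chi_D$ elsewhere. For small $\varepsilon$ this function is smooth and is constant near each singular line. It obeys
\begin{equation}
\|f\|_{C^r}\le C_r\varepsilon^{-r},\qquad\int|f-\chi_D|\,\d z\le C\varepsilon.
\end{equation}
By Eq.~(\ref{seal}), $R=J\circ\Phi-J$ equals $J^{12}$ times a smooth function. The difference
\[
f\circ\Phi-f=\frac R\varepsilon\int_0^1\kappa'\Big(\frac{J+yR}\varepsilon\Big)\d y
\]
is supported in $|J|\le2\varepsilon$. Its $C^2$ norm is therefore $O(\varepsilon^{9})$.

Let $F=\Op(f)$. Weyl operators follow the classical map up to errors of \emph{second} order in $h$. Precisely, Appendix~\ref{app:sc} gives
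\begin{align}
\|[U,F]\|&\le Ch^2\|f\|_{C^5}+C\|f\circ\Phi-f\|_{C^2},\label{e1}\\
\|F-Q(f)\|&\le Ch\|f\|_{C^4},\label{e2}\\
\Big|\tau(F\hat v)-\int fv\,\d z\Big|&\le Ch\|f\|_{C^5}.\label{e3}
\end{align}
We choose $\varepsilon=h^{1/7}$, so that $h^2\varepsilon^{-5}=\varepsilon^9=h^{9/7}$. With Eq.~(\ref{QA}) we find, for every bounded periodic $A$,
\begin{gather}
\|F\|\le C,\qquad\|[U,F]\|\le Ch^{9/7},\label{F1}\\
|\tau((P_D-F)A)|\le Ch^{1/7}\|A\|,\label{F2}\\
|\tau(F\hat v)-\T_D|\le Ch^{1/7}.\label{F3}
\end{gather}
Hence $F$ measures the population of $D$ and is conserved for times $t\ll h^{-9/7}$. All that matters below is that this exponent exceeds one.

\subsection{Quantum sum rule}\label{sec:sum}

We now combine the last two sections. In
\[
\tau(F(\hat v_t-\hat v))=\frac1N\Big\<\sum_{\lambda_\alpha\ne\lambda_\beta}F_{\beta\alpha}v_{\alpha\beta}(G_t-1)\Big\>_s
\]
we use $|G_t-1|\le2$, which also holds for $t=\infty$. The Cauchy--Schwarz inequality, applied twice, yields
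\begin{align}
|\tau(F(\hat v_t-\hat v))|^2&\le\frac{4S}N\Big\<\sum_{\alpha,\beta}|F_{\alpha\beta}|^2|\lambda_\alpha-\lambda_\beta|\Big\>_s\nonumber\\
&\le4S\,\|F\|_2\,\|[U,F]\|_2.\label{dual}
\end{align}
By Eqs.~(\ref{Sbound}) and (\ref{F1}) the right-hand side is $O(h^{2/7})$. Equations~(\ref{F2}) and (\ref{F3}) now give the main result.

\emph{For every sealed domain $D$, and in particular for every invariant domain bounded by KAM tori, there is a constant $C$ such that}
\begin{equation}\label{main}
\sup_{t=1,2,\dots,\infty}\Big|\frac1{A_D}\int_D\<z|\hat v_t|z\>\,\d z-v_D\Big|\le Ch^{1/7}.
\end{equation}

The classical formula (\ref{clsum}) therefore gives the quantum drift at every time. This includes the times between the Ehrenfest and the Heisenberg time, and those beyond all tunneling times. It holds for each chaotic layer between KAM tori separately. For a sealed set the same supremum tends to zero, since by Eq.~(\ref{QA}) a small change in area changes the integral little, uniformly in $h$ and $t$.

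\subsection{Velocity distribution}\label{sec:dist}

The mean does not show whether the ensemble spreads ballistically. For this we need $\tau(P_M\,g(\hat v_t))$ for nonlinear functions $g$. From here on we let $h\to0$ and $t\to\infty$ \emph{in an arbitrary way}. In particular, $t=\infty$ may be taken first.

\emph{For every sealed set $M$ and every convex function $g$ on $\mathbb R$, all limit points of $\tau(P_M\,g(\hat v_t))$ lie in the interval}
\begin{equation}\label{convex}
\Big[\,A_M\,g(v_M),\ \int_Mg(v_\infty)\,\d z\,\Big].
\end{equation}
In each such region the quantum distribution thus has the classical mean and is at most as broad as the classical distribution.

By approximation it suffices to prove this for a sealed domain $D$. Write $P=P_D$. The lower bound is Jensen's inequality combined with Eq.~(\ref{main}). For the upper bound we may assume $g(0)=0$. We proceed in three steps.

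(i) Let $t_1$ be the integer part of $h^{-8/7}$. For $t\ge t_1$, Eq.~(\ref{freeze}) gives $\|\hat v_t-\hat v_{t_1}\|_2\le Ch^{1/14}$. We may therefore assume $t\le t_1$.

(ii) Equation~(\ref{F2}) with $A=P-F$ gives $\|P-F\|_2\le Ch^{1/14}$. Together with Eq.~(\ref{F1}) this implies
\begin{equation}\label{Pcons}
\|U^{-j}PU^j-P\|_2\le Ch^{1/14}\qquad(|j|\le t_1).
\end{equation}
The rules (\ref{rules}) give $P^2\simeq P$ and $[P,\hat v]\simeq0$. Using Eq.~(\ref{Pcons}) in each term of the average (\ref{vt}), we find $[P,\hat v_t]\simeq0$. For $B_t=P\hat v_tP$ it follows that
\begin{equation}
P\,g(\hat v_t)\simeq g(B_t),
\end{equation}
first for polynomials without constant term and then for $g$ itself.

(iii) Fix $\ell$ and let $a$ be the integer part of $t/\ell$. We divide the time average into $a$ blocks of length $\ell$. The remainder has norm $O(\ell/t)$, and Eq.~(\ref{Pcons}) gives
\begin{equation}
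B_t\simeq\frac1a\sum_{j=0}^{a-1}U^{-j\ell}B_\ell U^{j\ell}.
\end{equation}
The function $B\mapsto\tr g(B)$ on Hermitian matrices is convex and unitarily invariant. Since $B_\ell\simeq Q(\chi_Dv_\ell)$, we obtain
\[
\limsup\tau(g(B_t))\le\lim\tau(g(B_\ell))=\int_Dg(v_\ell)\,\d z.
\]
Letting $\ell\to\infty$ proves the upper bound in (\ref{convex}), by dominated convergence.

\subsection{Wave packets and eigenstates}\label{sec:eig}

\subsubsection{Velocity of typical wave packets}

The interval (\ref{convex}) shrinks to a point if $v_\infty$ is constant on $M$. More generally, define the classical quantity
\begin{equation}
\Delta_M^2=\inf\sum_j\int_{M_j}(v_\infty-v_{M_j})^2\,\d z,
\end{equation}
where the infimum is over all finite partitions of $M$ into sealed sets. It is the part of the velocity variance which the sealed sets fail to resolve. We apply (\ref{convex}) to each $M_j$ with $g(y)=(y-v_{M_j})^2$ and use the triangle inequality. The result is
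\begin{equation}\label{wp}
\limsup\int_M\big\|(\hat v_t-v_\infty(z))|z\>\big\|^2\,\d z\le4\Delta_M^2.
\end{equation}

If $\Delta_M=0$, all but a vanishing fraction of the wave packets started in $M$ travel with the asymptotic velocity of their classical center, and their ballistic spreading vanishes in the limit. This is the velocity locking by which \cite{SDK05} defines a Hamiltonian ratchet. The condition $\Delta_M=0$ holds automatically for any island chain bounded by KAM tori, including the chaotic zones within it. It also holds for any ergodic sea which is a sealed set.

\subsubsection{Band slopes}

Suppose now that $\Delta=0$ for the whole cell. Expanding the square and using $Q(v_\infty)^2\le Q(v_\infty^2)$, we see that $\|\hat v_t-Q(v_\infty)\|_2^2$ is at most the integral in Eq.~(\ref{wp}). Hence
\begin{equation}\label{opconv}
\hat v_t\simeq Q(v_\infty),
\end{equation}
and the limits $h\to0$ and $t\to\infty$ commute. For $t=\infty$ and every continuous $g$ we obtain
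\begin{equation}\label{slopes}
\frac1N\Big\<\sum_\alpha g(v_\alpha)\Big\>_s\to\int g(v_\infty)\,\d z.
\end{equation}
\emph{If $\Delta=0$, the distribution of band slopes converges to the classical distribution of asymptotic velocities.}

\subsubsection{Eigenfunction hypothesis}

Assume in addition that the set $\Omega=\{z:v_\infty(z)=v_{\rm ch}\}$ has positive area and that $\Phi$ is ergodic on it. That is, the sea does not share its velocity with other components. We can then recognize the chaotic states by their slopes.

Let $\Pi_\delta$ project onto the states with $|v_\alpha-v_{\rm ch}|\le\delta$. Choose $\delta$ such that $v_{\rm ch}\pm\delta$ are not atoms of the classical distribution. By Eq.~(\ref{slopes}) we may replace the sharp window by continuous ones at arbitrarily small cost, and Eq.~(\ref{opconv}) gives $\Pi_\delta\simeq Q(\chi_{\{|v_\infty-v_{\rm ch}|\le\delta\}})$. If $\delta$ tends to zero sufficiently slowly with $h$, the resulting projector obeys $\Pi\simeq P_\Omega$. We call the states which it selects chaotic. Then
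\begin{equation}\label{perc1}
\tau(\Pi)\to A_\Omega,\qquad\tau((1-\Pi)P_\Omega)\to0.
\end{equation}

For a continuous function $f$ with mean $f_\Omega$ over $\Omega$, put $b=(f-f_\Omega)\chi_\Omega$. The operator $A=\Pi(Q(f)-f_\Omega)\Pi$ satisfies $A\simeq Q(b)$. As in the usual proof of quantum ergodicity, its diagonal elements do not change when it is averaged over $\ell$ periods. By the rules (\ref{rules}), their mean square is asymptotically at most $\int|\ell^{-1}\sum_{j<\ell}b\circ\Phi^j|^2\d z$. This tends to zero as $\ell\to\infty$, by ergodicity. Therefore
\begin{equation}\label{perc2}
\frac1N\Big\<\sum_{\alpha\ \rm chaotic}\big|\<\phi_\alpha|Q(f)|\phi_\alpha\>-f_\Omega\big|^2\Big\>_s\to0.
\end{equation}
A fraction $A_\Omega$ of the Floquet--Bloch states thus has Husimi distributions which spread uniformly over the sea, and almost all other states avoid it. The separation of regular and chaotic states, which was the input in \cite{SDK05}, follows here from purely classical conditions.

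\subsection{Examples}\label{sec:ex}

\subsubsection{The minimal model}

The model studied numerically in \cite{SDK05} is
\begin{align}
V(x)&=\tfrac12(x-\tfrac12)^2&&(0\le x\le1),\nonumber\\
T(p)&=|p|+\frac{3\sin2\pi p}{4\pi^2}&&(|p|\le\tfrac12).\label{minimal}
\end{align}
It belongs to our kicked class. In Appendix~\ref{app:twist} we verify that KAM tori surround its fixed point $(1/2,-1/4)$, which has winding number $-1$. Take any such torus that avoids the singular lines, and let $A$ be the enclosed area. By Eq.~(\ref{main}), the wave packets outside it have mean velocity
\begin{equation}
\frac A{1-A}+O(h^{1/7})
\end{equation}
at all times. By Eq.~(\ref{wp}), those inside are locked to the velocity $-1$. Neither statement needs an assumption about the chaotic sea.

\subsubsection{A ratchet with a provably ergodic sea}

Let $V'=0$ and $T'=-1$ on the interval $(0,1/2)$. On $(1/2,1)$ let $V'(x)=3-4x$ and $T'(p)=4p-2$. Both functions have mean zero, so $V$ and $T$ are periodic. The square $(0,1/2)^2$ is shifted by $-1$ cell per period. On the torus it is pointwise fixed, so every smooth domain in its interior is sealed. Hence the square and its complement are sealed sets.

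On the complement, $\Phi$ is a linked twist map whose two shears have the same sign. Such a map is ergodic \cite{BE80}; see also Theorem 3.8 of \cite{MO05}. All conditions of Sec.~\ref{sec:eig} are met, and the distribution of band slopes tends to
\begin{equation}
\tfrac14\,\delta(v+1)+\tfrac34\,\delta(v-\tfrac13).
\end{equation}
The example shows that these conditions can be satisfied by a transporting sea. Its island is periodic, which is the situation in which \cite{MO05} separates the eigenstates. Our argument does not require this property.

\subsubsection{Sharpness}

Take $T(p)=\sin(2\pi p)/2\pi$ and the weak bias $V(x)=hx$. This potential depends on $h$ and is outside our classes, but $K=\e^{-2\pi\i\hat x}$ is periodic and Sec.~\ref{sec:inter} applies. Each kick lowers $p$ by $h$, so
\[
\hat v_t=\frac1t\sum_{j=1}^t\cos2\pi(\hat p-jh).
\]
For $N\ge2$ we have $\hat v_\infty=0$. The velocity connects only eigenphases differing by $2\pi/N$, and therefore
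\begin{equation}
S=\frac{\|\hat v\|_2^2}{2\sin(\pi/N)},\qquad
\|\hat v_t\|_2=\frac{|\sin(\pi t/N)|}{\sqrt2\,t\sin(\pi/N)}.
\end{equation}
The coefficient $N/2\pi$ in Eq.~(\ref{Sbound}) is thus optimal, and so is the time scale $N$ in Eq.~(\ref{freeze}).

The rules (\ref{rules}) hold here with the free map $x\to x+\cos2\pi p$. For this map the strip $|p|<1/4$ is sealed and has transport $1/\pi$. Yet its quantum transport vanishes at $t=\infty$. The step which fails is Eq.~(\ref{F1}), because functions of $\hat p$ now change by $O(h)$ in each period. No argument based only on leading-order correspondence can therefore establish the quantum sum rule.

\section{Discussion}\label{sec:disc}

Tunneling does not destroy transport in a periodic quantum ratchet because it comes too late. Periodicity in the Bloch number forces the velocities to settle by the Heisenberg time, and KAM tori keep the regions of phase space apart for longer than that. Both statements are estimates on operators. They need no information on individual avoided crossings and no propagation of chaotic wave packets over long times.

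Equations~(\ref{freeze}), (\ref{main}), (\ref{convex}) and (\ref{wp}) involve no assumption on the chaotic dynamics. The full correspondence (\ref{slopes}) needs $\Delta=0$, and Eq.~(\ref{perc2}) also needs ergodicity. These conditions express the usual picture of a mixed phase space, but we have not proved them for the model (\ref{minimal}). Our method does not decide what happens when components of different velocity are separated only by a separatrix or another unsealed boundary. The exponent $1/7$ results from simple estimates and is not claimed to be optimal. We also do not determine the width of the chaotic peak at finite $h$, for which \cite{SDK05,Fau02} make a prediction.

The finite number of bands is essential. For unbounded momentum, for irrational $h$ or with disorder, there is no finite Heisenberg time of a unit cell and Eq.~(\ref{freeze}) is not available. This is consistent with the breakdown of transport found in \cite{H+02,SDK05} when periodicity is lost. The conjecture of \cite{AK98} for Schr\"odinger operators is not settled by our results. For two degrees of freedom, where KAM tori divide the energy shell, the present approach suggests combining them with the ordinary $f$-sum rule.

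\appendix

\section{KAM tori seal a domain}\label{app:kam}

This is the standard normal-form construction near a Diophantine curve. Let $\Gamma$ be a boundary curve and $\Psi=\Phi^q$ its first-return map. Choose coordinates $(\varphi,I)$ near $\Gamma=\{I=0\}$ with area element $\d\varphi\,\d I$, with $I>0$ in $D$, and with $\Psi(\varphi,0)=(\varphi+\rho,0)$. Since $\Psi$ preserves area and the two sides of $\Gamma$, we have $I\circ\Psi=I+O(I^2)$.

Suppose that, for some $n\ge2$, a function $J=I+O(I^2)$ satisfies
\begin{equation}
J\circ\Psi-J=a(\varphi)I^n+O(I^{n+1}).
\end{equation}
For $n=2$ we can take $J=I$. The strips $0<J<c$ and $0<J\circ\Psi<c$ have equal area. On the other hand, their areas differ by $c^n\int a\,\d\varphi+O(c^{n+1})$. Thus $a$ has mean zero. As $\rho$ is Diophantine, the equation $b(\varphi+\rho)-b(\varphi)=-a(\varphi)$ has a smooth solution, obtained by Fourier series. The function $J+b(\varphi)I^n$ satisfies the hypothesis with $n+1$ in place of $n$. Iteration leads to $J\circ\Psi-J=O(J^{12})$.

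Near $\Phi^j\Gamma$, $0<j<q$, we use the function $J\circ\Phi^{-j}$. Then $J\circ\Phi-J$ vanishes near all curves of the cycle except the last, where it is $O(J^{12})$. Treating each cycle in this way proves Eq.~(\ref{seal}).

\section{Degenerate bands}\label{app:deg}

\emph{Band slopes.} In all our models $U(s)$ is Lipschitz continuous, and so are its locally ordered eigenphases. For almost every $s$ all of them are differentiable. If two adjacent phases coincide at such a point, their nonnegative difference has a minimum, so their slopes agree. By degenerate perturbation theory the slopes are the eigenvalues of $\hat v$ restricted to the eigenspace. This restriction is therefore a multiple of the identity, as stated in Sec.~\ref{sec:floq}.

\emph{The bound on $S$.} Define $S_\gamma$ by replacing $1/|\lambda_\alpha-\lambda_\beta|$ in Eq.~(\ref{S}) with $|\lambda_\alpha-\lambda_\beta|/(|\lambda_\alpha-\lambda_\beta|^2+\gamma^2)$. Then $S_\gamma$ increases to $S$ as $\gamma\to0$. For any continuous function $g$ of two eigenvalues, the sum $\sum_{\alpha,\beta}g(\lambda_\alpha,\lambda_\beta)|v_{\alpha\beta}|^2$ is continuous in the matrices $U$ and $\hat v$. Indeed, for a monomial $g$ it equals $\tr U^a\hat vU^b\hat v$, and the general case follows by uniform approximation. Hence $S_\gamma$ is continuous under bounded, almost everywhere convergence of $U(s)$ and $\hat v(s)$. An upper bound on $S$ survives such limits.

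Let $U(s)$ be smooth. The unitary matrices $Y$ with a multiple eigenvalue form a finite union of submanifolds of codimension at least three. The matrices $YU(s)^{-1}$, $s\in\mathbb R$, therefore form a set of measure zero. We can thus find constant unitary matrices $X\to1$ such that $XU(s)$ has simple spectrum for all $s$. The family $XU(s)$ obeys Eq.~(\ref{dU}) with the same $\hat v(s)$. Consequently Eq.~(\ref{Sbound}) holds for $U(s)$.

\emph{The value of $\sigma$.} For kicks, $\hat v(s)=K^\dagger T'(\hat p+\hbar s)K$. If $T$ is smooth, this gives
\[
\|\hat v\|_2^2=\int_0^1T'^2\,\d p,\qquad\sigma=\frac1{2\pi}\int_0^1|T''|\,\d p.
\]
If $T$ has corners, we convolve it with a smooth positive kernel. This increases neither $\int T'^2\d p$ nor the total variation of $T'$, and we pass to the limit as above.

For smooth driving let $U(t)$ be the propagator, $0\le t\le1$. The exact relation $(\i/\hbar)[\Op(g),\hat x]=\Op(\partial_pg)$ gives
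\begin{equation}\label{vsm}
U(t)^\dagger\hat xU(t)-\hat x=\int_0^tU(t')^\dagger\Op(\partial_pH)U(t')\,\d t'.
\end{equation}
Hence $\|[\hat x,U(t)]\|\le C$. Taking the commutator of the right-hand side with $\hat x$, we find $\|\hat v'\|\le\|[\hat x,\hat v]\|\le C$, and so $\sigma\le CN$.

\section{Semiclassical estimates}\label{app:sc}

The methods of this appendix are standard. The second-order estimate for kicks follows Proposition 3.3 of \cite{MO05}. We give the details because we need the dependence on the observable.

\subsection{Quantization}

For $f=\sum f_{mn}\e^{2\pi\i(mx+np)}$ put $\Op(f)=\sum f_{mn}W_{mn}$, where
\[
(W_{mn}\psi)(y)=\e^{2\pi\i m(y+nh/2)}\psi(y+nh).
\]
Let $|f|_r=\sum(1+|m|+|n|)^r|f_{mn}|$. Then $\|\Op(f)\|\le|f|_0$. By the Cauchy--Schwarz inequality, $|f|_r\le C\|f\|_{C^{r+2}}$. The relation
\begin{equation}\label{weyl}
W_{mn}W_{m'n'}=\e^{\i\pi h(nm'-mn')}W_{m+m',n+n'}
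\end{equation}
gives
\begin{equation}\label{prod}
\|\Op(f)\Op(g)-\Op(fg)\|\le Ch|f|_1|g|_1.
\end{equation}
Also $\tau(\Op(f))=\sum_{m\in N\mathbb Z}f_{m0}=\int f\,\d z+O(h|f|_1)$.

The wave packets are
\[
\<y|z\>=(2h)^{1/4}\exp[-\pi(y-x)^2/h+2\pi\i py/h].
\]
By Poisson summation, $\<z|z\>=1+O(\e^{-\pi N/2})$ and $\<z|z\>\le2$. Gaussian integration gives
\[
Q(\e^{2\pi\i(mx+np)})=\e^{-\pi h(m^2+n^2)/2}W_{mn}.
\]
Thus $Q(1)=1$ and $\|Q(f)-\Op(f)\|\le Ch|f|_2$, which proves Eq.~(\ref{e2}). Equation~(\ref{QA}) follows by translating the integral defining $Q(f)$ back to one cell. Since $Q(1)=1$, the operator $Q(f)$ is the compression of multiplication by $f$ to a subspace. Hence $\|Q(f)\|\le\sup|f|$ and $Q(f)^\dagger Q(f)\le Q(|f|^2)$. In particular,
\begin{equation}\label{L2}
\|Q(f)\|_2^2\le2\int|f|^2\,\d z.
\end{equation}

\subsection{Kicks}

Let $f=\sum_nf_n(x)\e^{2\pi\i np}$ be smooth, and constant within a fixed distance $\delta$ of each singular line. The matrix element of $\Op(f)$ between the sites $\xi-nh/2$ and $\xi+nh/2$ is $f_n(\xi)$. In $K^\dagger\Op(f)K$ it is multiplied by
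\[
\e^{\i[V(\xi-nh/2)-V(\xi+nh/2)]/\hbar}=\e^{-2\pi\i nV'(\xi)}+O(|n|^3h^2).
\]
This estimate holds wherever $n\ne0$ and $f_n(\xi)\ne0$. For $|n|h\le\delta$ it is Taylor's theorem, because $\xi$ is at least $\delta$ away from the points $x_j$. For $|n|h>\delta$ it is trivial. The first term on the right produces the matrix element of $\Op(f\circ\Phi_V)$. Hence
\begin{equation}\label{kick}
\|K^\dagger\Op(f)K-\Op(f\circ\Phi_V)\|\le Ch^2|f|_3.
\end{equation}
The same holds with $K^\dagger$ and $\Phi_V^{-1}$ in place of $K$ and $\Phi_V$.

For the free motion write $f=\sum_mf^m(p)\e^{2\pi\i mx}$, so that
\begin{equation}\label{prep}
\Op(f)=\sum_mf^m(\hat p-mh/2)\,\e^{2\pi\i m\hat x}.
\end{equation}
Conjugation multiplies the $m$th term by $\e^{\i[T(\hat p)-T(\hat p-mh)]/\hbar}$. The same argument proves Eq.~(\ref{kick}) for $\e^{-\i T/\hbar}$ and $\Phi_T$. It follows that
\begin{align*}
\|[U,F]\|&=\|\e^{\i T/\hbar}F\e^{-\i T/\hbar}-KFK^\dagger\|\\
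&\le|(f\circ\Phi-f)\circ\Phi_V^{-1}|_0+Ch^2|f|_3.
\end{align*}
For the function $f$ of Sec.~\ref{sec:cons}, $\Phi_V$ is smooth near the support of $f\circ\Phi-f$. This proves Eq.~(\ref{e1}).

Next, with $g=f\circ\Phi_V^{-1}$,
\[
\tau(F\hat v)=\tau(T'(\hat p)\Op(g))+O(h^2|f|_3).
\]
In the expansion (\ref{prep}) of $\Op(g)$, only multiples $m$ of $N$ contribute to this trace. The term $m=0$ gives $\int gT'\d z=\int fv\,\d z$. The others sum to $O(h|g|_1)$. This proves Eq.~(\ref{e3}).

\subsection{Smooth driving}

From Eq.~(\ref{weyl}) and $|\sin y-y|\le|y|^3/6$ we obtain
\[
\|(\i/\hbar)[\Op(H),\Op(g)]-\Op(\{g,H\})\|\le Ch^2|H|_3|g|_3.
\]
Let $g_t$ be $f$ composed with the classical flow from time $t$ to time 1. Then $\partial_tg_t+\{g_t,H\}=0$ and $|g_t|_3\le C\|f\|_{C^5}$. Integrating the time derivative of $U(t)^\dagger\Op(g_t)U(t)$ gives
\begin{equation}\label{smooth}
\|U^\dagger\Op(f)U-\Op(f\circ\Phi)\|\le Ch^2\|f\|_{C^5},
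\end{equation}
which implies Eq.~(\ref{e1}). The same estimate at intermediate times, inserted in Eq.~(\ref{vsm}), gives $\hat v=\Op(v)+O(h^2)$. With Eq.~(\ref{prod}) this proves Eq.~(\ref{e3}).

\subsection{Leading-order rules}

For smooth functions, the first three rules in (\ref{rules}) follow from Eqs.~(\ref{e2}), (\ref{prod}), (\ref{kick}) and (\ref{smooth}) and from the trace formula. For kicks we treat the two shears separately and use functions vanishing near the singular lines. Every bounded measurable function is an $L^2$ limit of uniformly bounded functions of this kind. Equation~(\ref{L2}) and area preservation therefore extend the rules to all bounded functions. The last rule was just shown for smooth driving. For kicks, $\|g(\hat p)\|_2^2=\int|g|^2\d p$ gives $T'(\hat p)\simeq Q(T')$ by the same approximation. Conjugation with $K$ yields $\hat v\simeq Q(v)$.

\section{KAM tori in the minimal model}\label{app:twist}

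Put $q=2\pi(p+1/4)$. Near the fixed point, the map defined by Eq.~(\ref{minimal}) is analytic and reads
\[
q_{n+1}+q_{n-1}=2q_n-3\sin q_n=-q_n+\tfrac12q_n^3+O(q_n^5).
\]
Let $\mu=\e^{2\pi\i/3}$, $q_n=\zeta+\bar\zeta$ and $q_{n-1}=\bar\mu\zeta+\mu\bar\zeta$. The map becomes
\[
\zeta\mapsto\mu\Big[\zeta-\frac{\i}{2\sqrt3}(\zeta+\bar\zeta)^3\Big]+O(|\zeta|^5).
\]
Although $\mu^3=1$, the resonant quadratic term is absent because the map is odd. Since $\mu^2\ne1$ and $\mu^4\ne1$, an analytic canonical transformation removes the terms $\zeta^3$, $\zeta\bar\zeta^2$ and $\bar\zeta^3$. What remains is
\begin{equation}
\zeta\mapsto\mu\zeta\exp\Big(-\frac{\i\sqrt3}2|\zeta|^2\Big)+O(|\zeta|^5).
\end{equation}
The twist coefficient is nonzero. By Moser's twist theorem \cite{SM71}, every neighborhood of the fixed point of such an area-preserving map contains analytic invariant curves around it on which the motion is conjugate to a Diophantine rotation.

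\end{document}
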